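\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}
\nolinenumbers
\hideLIPIcs

\title{Maximum Flow in Vertex-Capacitated Planar Digraphs by Capacity Scaling}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Planar Flow with Vertex Capacities by Capacity Scaling}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Network flows}
\keywords{maximum flow, planar graphs, vertex capacities}

\newcommand{\net}{\mathrm{net}}
\newcommand{\xin}{x^{in}}
\newcommand{\xo}{x^{out}}
\newcommand{\visit}{\textsf{Visit}}
\newcommand{\find}{\textsf{Find}}

\begin{document}
\maketitle

\begin{abstract}
We show that plain capacity scaling finds a maximum flow in a directed planar graph with $k$ terminals and integer arc and vertex capacities at most $C$ in $O(k^3 n\log n\min(k,\log^2 n)\log(nC))$ time. This gives a short proof of the theorem of Enoch, Fox, Mesica and Mozes [arXiv:2101.11300], and removes a factor $\log(kC)$ from their bound.

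The proof has two parts. A single family of linear inequalities controls how far the current flow may overload each vertex, and replaces the binary search, averaging and rounding of Wang's framework. A depth-first search over $O(k)$ apices finds each augmentation, and replaces the push-relabel algorithms.
\end{abstract}

\section{Introduction}

We study maximum flow in an $n$-vertex directed planar graph with $k$ sources and sinks, where both arcs and vertices have integer capacities at most $C$. In a general graph one enforces a vertex capacity by splitting the vertex into an entry and an exit joined by an arc. In a planar graph this creates crossings.

A planar substitute for splitting is to expand the vertex into a cycle. This idea goes back to Khuller and Naor~\cite{KN94} and Zhang, Liang and Chen~\cite{ZLC08}, and Kaplan and Nussbaum~\cite{KN11} used it to solve the case $k=2$ in $O(n\log n)$ time. For larger $k$ the expansion is only a relaxation. Wang~\cite{Wang} observed that one need only deal with $k-2$ overloaded vertices at a time, and obtained time $O(k^2(k^3+\Delta)\,n\,\mathrm{polylog}(nC))$, where $\Delta$ is the maximum degree. His algorithm guesses the optimal value by binary search. For each guess it repeatedly computes a circulation that relieves the overloaded vertices, and adds a rounded $1/k$ fraction of it to the flow.

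Enoch, Fox, Mesica and Mozes~\cite{EFMM} kept this framework and computed the circulation faster. They analyze a batched form of push-relabel~\cite{GT88}, simulate it on the apices of an auxiliary graph, and switch to FIFO push-relabel when $k$ is small. Their main theorem gives the bound
\[
O\bigl(k^3 n\log n\min(k,\log^2 n)\log(kC)\log(nC)\bigr).
\]
The proceedings version~\cite{EFMMproc} states its bound with a further factor $\Delta$. Interior point methods have since given almost-linear time for general graphs~\cite{Chen}, and nearly-linear expected time for graphs with $O(\sqrt n)$-size separators~\cite{Dong}. They rely on much heavier machinery, and their stated bounds do not imply the one above when $k$ is small.

\subsection{Our results and techniques}

We prove the bound above without the factor $\log(kC)$, and with no dependence on the degree (Theorem~\ref{thm:main}). The algorithm is capacity scaling in the style of Edmonds and Karp~\cite{EK72}. At scale $\delta$ it adds $\delta$ units of flow at a time until it gets stuck, trims the flow to make it feasible, and halves $\delta$. All flows are integral. Beyond textbook tools, we use only three published algorithms for planar flow with \emph{arc} capacities. No lemma of \cite{Wang} or \cite{EFMM} is assumed.

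The first idea is an invariant: at every vertex $v$, any $j$ intervals of the cyclic order of arcs bring in a net flow of at most $c(v)+4(j-1)\delta$. The invariant survives augmentation, and it survives cancelling flow around a face. Once no face can be cancelled, Euler's formula shows that there are fewer than $k$ overloaded vertices, with total overload $O(k\delta)$.

The second idea is that scaling never needs a maximum flow in the auxiliary graph. It is enough either to route $\delta$ units or to learn that only $O(k^2\delta)$ units can be routed. A depth-first search that carries $\delta$ units from apex to apex does this.

Several ingredients are borrowed. Splitting just the overloaded vertices, trimming their overload, and finishing with augmenting paths are due to Wang~\cite{Wang}. Our Euler count adapts the bound of Guattery and Miller~\cite{GM92} on saddles in planar acyclic digraphs, which Wang also uses. Cancelling flow in two passes, one for each orientation, follows Kaplan and Nussbaum~\cite{KN11}. Moving flow between apices by planar flow computations is due to Hochstein and Weihe~\cite{HW07} and Borradaile et al.~\cite{BKMNW}. The choice between two planar subroutines, which produces the factor $\min(k,\log^2 n)$, and the use of single-face flow between the halves of a split vertex, come from Enoch et al.~\cite{EFMM}.

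\medskip
\noindent{\bf Roadmap.}
Section~\ref{sec:prel} fixes notation and states the tools we cite. Section~\ref{sec:apex} gives the depth-first search. Section~\ref{sec:main} introduces the invariant and proves the theorem.

\section{Preliminaries}\label{sec:prel}

The input is a simple plane digraph $G$ with capacities $c$, a nonempty set $S$ of sources, and a disjoint nonempty set $T$ of sinks. These $k\ge2$ vertices are the \emph{terminals}. Antiparallel arcs are drawn as separate curves. We make three harmless assumptions. Terminals have no capacity, since such a capacity can be moved to a pendant arc. No arc enters a source or leaves a sink, since such arcs can be deleted. Finally, $G$ is connected, since components can be treated separately.

A \emph{flow} $f$ assigns to each arc $e$ an integer $0\le f(e)\le c(e)$ and is conserved at all non-terminals. Its value $|f|$ is the net outflow of the sources. We write $f(R)$ for the total flow on a set $R$ of arcs, and $f^{in}(v)$ for the total flow entering $v$. A non-terminal $v$ is \emph{overloaded} if $f^{in}(v)>c(v)$, and $f$ is \emph{feasible} if no vertex is overloaded. Let $\lambda^*$ be the largest value of a feasible flow. By vertex splitting and the integrality theorem, fractional flows do no better.

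Our auxiliary networks have arc capacities only, and have $O(n)$ vertices and arcs. The \emph{residual network} $N_f$ of such a network $N$ contains, for each arc $e$, a forward copy of capacity $c(e)-f(e)$ and a backward copy of capacity $f(e)$. A flow in $N_f$ is added to $f$ in the usual way.

\begin{theorem}[Planar flow with arc capacities]\label{thm:planar}
In a plane network of size $O(n)$ with integer arc capacities, an integer maximum flow can be computed
\begin{enumerate}[(a)]
\item in $O(n\log n)$ time if there is one source and one sink~\cite{BK09};
\item in $O(n\log n)$ time if all sources and sinks lie on one face (\cite{MN95} with the shortest-path algorithm of~\cite{HKRS}; see \cite[Section 1]{BKMNW});
\item in $O(n\log^3 n)$ time for arbitrary sources and sinks~\cite{BKMNW}.
\end{enumerate}
\end{theorem}

We also use two standard operations. Any flow can be made acyclic in $O(n\log n)$ time by cancelling cycles~\cite{ST83}; this keeps the value and increases the flow on no arc. Given an acyclic flow that sends at least $q$ units through a vertex $v$, we can \emph{extract} a subflow consisting of $q$ unit source-to-sink paths through $v$. This takes $O(n)$ time, by sweeping backward and forward from $v$ in topological order.

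An acyclic flow of value $\delta$ from one vertex to another is a sum of $\delta$ simple unit paths. In particular, it sends at most $\delta$ units through any arc or vertex.

\section{An algorithm for augmenting in graphs with few apices}\label{sec:apex}

In this section $H$ is a network with arc capacities that arises from a plane network by splitting some non-terminals. A split vertex becomes two \emph{twins}, which share out its arcs and may be joined by further arcs. The \emph{apices} of $H$ are the twins and the terminals. Let $Z$ be the set of apices, let $z=|Z|$, and let $W=V(H)\setminus Z$. Fix an integer $\delta\ge1$.

\subsection{Pushes between apices}

Let $h$ be an assignment of flow to the arcs of $H$ that respects their capacities. For disjoint $A,B\subseteq Z$, let $\mu_h(A,B)$ be the value of a maximum flow from $A$ to $B$ in the induced subnetwork $H_h[W\cup A\cup B]$. Equivalently, it is the largest number of $A$-to-$B$ paths with interior in $W$ that can be packed into $H_h$. Hence $\mu_h$ is monotone and subadditive in each argument.

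A \emph{push} from an apex $a$ to an apex $b$ is an acyclic flow of value $\delta$ from $a$ to $b$ in $H_h[W\cup\{a,b\}]$.

\begin{lemma}\label{lem:push}
If $g$ is a push, then $|\mu_{h+g}(A,B)-\mu_h(A,B)|\le\delta$ for all disjoint $A,B\subseteq Z$.
\end{lemma}
\begin{proof}
Each of the $\delta$ unit paths of $g$ has its interior in $W$, so the part of it inside $H_h[W\cup A\cup B]$ is a single subpath, possibly empty. The net number of times this subpath crosses a cut of that subnetwork is $-1$, $0$ or $1$. So the residual capacity of every cut changes by at most $\delta$, and the max-flow min-cut theorem applies.
\end{proof}

\subsection{The search}

The search starts with $h=0$ and all apices unmarked. It calls $\visit(s)$ for each source $s$ in turn, skipping those already marked, and \emph{fails} if all these calls return. The subroutine $\find(a)$ returns a push from $a$ to some unmarked apex, or else returns nothing. It may return nothing only if $\mu_h(\{a\},U)\le z\delta$, where $U$ is the set of unmarked apices.

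\begin{algorithm}[h]
\caption{$\visit(a)$}
\begin{algorithmic}[1]
\State mark $a$
\State \textbf{if} $a$ is a sink \textbf{then} stop the whole search and output $h$
\While{$\find(a)$ returns a push $g$ to an unmarked apex $b$}
\State add $g$ to $h$; call $\visit(b)$; undo the addition of $g$
\EndWhile
\State declare $a$ finished
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
In $O(zn\log n\min(z,\log^2 n))$ time we can either find an acyclic flow of value $\delta$ in $H$ from one source to one sink, or conclude that every flow in $H$ has value at most $(z^2+2z)\delta$.
\end{lemma}
\begin{proof}
At all times $h$ is the sum of the pushes on the recursion stack. So if the search reaches a sink, $h$ is a flow of value $\delta$ from a source to that sink, and we make it acyclic.

Suppose the search fails. Let $A$ be the final set of marked apices and let $B=Z\setminus A$, so that $S\subseteq A$ and $T\subseteq B$. We follow the quantity $\mu_h(D,B)$ during the search, where $D$ is the current set of finished apices. It starts at $0$. At most $z$ pushes are made and each is undone once. By Lemma~\ref{lem:push}, these events raise the quantity by at most $2z\delta$ in total. Finishing an apex $a$ raises it by at most $\mu_h(\{a\},B)$, which is at most $z\delta$ because all of $B$ is unmarked. At the end $h=0$ and $D=A$, so $\mu_0(A,B)\le(z^2+2z)\delta$. Every source-to-sink path in $H$ has a subpath from $A$ to $B$ with interior in $W$. Thus no flow in $H$ has value above $\mu_0(A,B)$.

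It remains to implement $\find(a)$. We give two implementations and use the faster. To \emph{open} $a$, delete its entering arcs and give each leaving arc its own new source as tail. To open an unmarked apex, delete its leaving arcs and give each entering arc its own new sink as head.

\emph{One apex at a time.} For each unmarked $b$, compute a maximum flow from $a$ to $b$ in $H_h[W\cup\{a,b\}]$. As soon as the value is at least $\delta$, make the flow acyclic and extract a push. If no $b$ succeeds, then $\mu_h(\{a\},U)\le z\delta$ by subadditivity. If $a$ and $b$ are not twins of each other, the subnetwork is planar and Theorem~\ref{thm:planar}(a) applies. If they are, open both. The result is planar, and its sources and sinks all lie on the face that contains the position of the split vertex, so Theorem~\ref{thm:planar}(b) applies. Since $h$ is the same at every call of $\find(a)$, no pair $(a,b)$ needs to be tried twice. The total time is $O(z^2n\log n)$.

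\emph{All apices at once.} In $H_h[W\cup\{a\}\cup U]$, open $a$ and every apex of $U$. The result is planar, so Theorem~\ref{thm:planar}(c) gives a flow of value $\mu_h(\{a\},U)$. If this value exceeds $z\delta$, then some $b\in U$ receives at least $\delta$ units, and we make the flow acyclic and extract a push to $b$. Each call of $\find$ leads to marking or finishing an apex, so there are at most $2z$ calls. The total time is $O(zn\log^3 n)$.
\end{proof}

\section{A simpler algorithm for maximum flow with vertex capacities}\label{sec:main}

\subsection{Nearly feasible flows}

Let $v$ be a non-terminal of $G$. An \emph{interval} at $v$ is a set of arcs that are consecutive in the cyclic order around $v$; the empty set and the full set both count. For a set $Y$ of arcs at $v$, let $\net_f(Y)$ be the flow entering $v$ on $Y$ minus the flow leaving $v$ on $Y$.

\begin{definition}
For $K\ge0$, a flow $f$ in $G$ is \emph{$K$-feasible} if
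\begin{equation}\label{eq:inv}
\net_f(Y)\le c(v)+(j-1)K
\end{equation}
for every non-terminal $v$, every $j\ge1$, and every union $Y$ of $j$ intervals at $v$.
\end{definition}

A feasible flow is $K$-feasible for every $K$, because $\net_f(Y)\le f^{in}(v)$. The algorithm never needs to test the inequalities~\eqref{eq:inv}. To reason about them we use the following elementary fact.

\begin{observation}\label{obs:int}
Let $Y$ be a union of $j$ intervals and let $J$ be an interval. Then $Y\cup J$ and $Y\setminus J$ are unions of $j+1$ intervals. Moreover, $j$ intervals suffice for $Y\cup J$ if $J$ meets $Y$, and $j$ intervals suffice for $Y\setminus J$ if $J\not\subseteq Y$.
\end{observation}

The \emph{support} of $f$ is the plane graph formed by the arcs with positive flow and their endpoints. Around a non-terminal $v$ of the support, the support arcs fall into maximal blocks of entering arcs and maximal blocks of leaving arcs. We call these \emph{in-runs} and \emph{out-runs}. They alternate, so there is the same number $\alpha(v)\ge1$ of each. The \emph{span} of a run is the interval from its first arc to its last. It consists of the run and possibly some arcs without flow, and different spans are disjoint. Applying~\eqref{eq:inv} to the union of the spans of the in-runs gives
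\begin{equation}\label{eq:load}
f^{in}(v)\le c(v)+(\alpha(v)-1)K .
\end{equation}
We call $f$ \emph{clean} if $\sum_v(\alpha(v)-1)\le k-2$, where the sum is over the non-terminals of the support.

\begin{lemma}\label{lem:trim}
Let $f$ be clean and $K$-feasible, and let $X$ be its set of overloaded vertices. Then $|X|\le k-2$, and the vertices of $X$ have at most $4k$ runs in total. A feasible flow of value at least $|f|-kK$ can be computed in $O(n\log n+kn)$ time.
\end{lemma}
\begin{proof}
By~\eqref{eq:load}, each $x\in X$ has $\alpha(x)\ge2$. Hence $|X|\le k-2$ and $\sum_{x\in X}2\alpha(x)\le4(k-2)$. Also by~\eqref{eq:load}, the overloads $f^{in}(x)-c(x)$ sum to at most $(k-2)K$. Make $f$ acyclic, which raises no $f^{in}(v)$. Then, for each $x\in X$ that is still overloaded, extract as many unit paths through $x$ as its current overload and remove them.
\end{proof}

\subsection{Cancelling faces}

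\begin{lemma}\label{lem:clean}
A $K$-feasible flow can be turned into a clean $K$-feasible flow of the same value in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
All faces in this proof are faces of the support. A \emph{corner} of a face is the angle between two consecutive support arcs at a vertex; at a vertex of degree one the two arcs coincide. A corner is \emph{mixed} if one of its arcs enters the vertex and the other leaves it. Terminals have no mixed corners.

A \emph{left face} is a face that lies to the left of some support arc and to the right of none. A \emph{right face} is defined symmetrically. To \emph{cancel} such a face, we subtract from each of its boundary arcs the smallest flow $\varepsilon$ on any of them. At least one arc then leaves the support. The algorithm cancels left faces until none remains, and then cancels right faces until none remains.

\emph{Cancelling preserves the value and $K$-feasibility.} All corners of a left or right face are mixed, and at each of its ends a boundary arc belongs to exactly one of them. So the change at a vertex $v$ is a sequence of steps, one per corner, each lowering an entering arc $e$ and a leaving arc $e'$ by $\varepsilon$. This preserves conservation and touches no terminal. Let $J$ be the interval consisting of $e$, $e'$ and the flowless arcs in the corner between them. The step raises $\net_f(Y)$ only if $e'\in Y$ and $e\notin Y$, and then by $\varepsilon$. In that case $Y\setminus J$ needs no more intervals than $Y$, by Observation~\ref{obs:int}, and before the step we had $\net_f(Y\setminus J)=\net_f(Y)+f(e')\ge\net_f(Y)+\varepsilon$. So~\eqref{eq:inv} still holds for $Y$.

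\emph{The second pass creates no left face.} Suppose there is no left face and we cancel a right face $F$. Faces that do not merge with $F$ keep all their boundary arcs. The merged face contains a former face $F'\neq F$ that lay to the left of a deleted arc. As $F'$ was not a left face, it lay to the right of some arc $e$. Every boundary arc of $F$ has $F$ on its right, so $e$ is not one of them. Thus $e$ survives, and the merged face is not a left face.

\emph{The result is clean.} We may assume the final support is nonempty. Let it have $\nu$ vertices, $m$ arcs, $\varphi$ faces and $\kappa$ components. It has $2m$ corners, of which $2\sum_v\alpha(v)$ are mixed. There are $\varphi+\kappa-1$ boundary walks, so at least $\varphi-\kappa+1$ faces have just one. A boundary walk switches between following and opposing the arc directions exactly at its unmixed corners. A face with a single boundary walk is neither left nor right, so its walk switches at least twice. Counting corners and using Euler's formula $\nu-m+\varphi=1+\kappa$, we get
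\[
\sum_v\alpha(v)\le m-(\varphi-\kappa+1)=\nu-2 .
\]
The sum has at least $\nu-k$ terms, so $\sum_v(\alpha(v)-1)\le k-2$.

\emph{Running time.} In the first pass we maintain the faces by union-find. Each face stores the number of arcs that have it on their right, and a heap of the arcs that have it on their left, keyed by flow. We use meldable heaps that support adding a constant to all keys~\cite{Tarjan}. A face is a left face exactly when its count is zero and its heap is nonempty. Cancelling it takes one shift of the keys. Each arc that drops to zero then costs one deletion, one decrement of a count, and at most one merge of two faces. Only the merged face can become a left face. There are $O(n)$ operations in all, each taking $O(\log n)$ time. The second pass is symmetric.
\end{proof}

\begin{remark*}
A clean flow may have cycles, and cancelling them can destroy~\eqref{eq:inv}. Let $c(v)=1$, and let the arcs around $v$ be $wv$, $vt_1$, $s_1v$, $vw$, $s_2v$, $vt_2$ in this order, each carrying one unit. Then~\eqref{eq:inv} holds at $v$ with $K=1$. After the cycle through $w$ is cancelled, the interval from $s_1v$ to $s_2v$ has net inflow $2$. This is why Lemma~\ref{lem:clean} cancels only faces.
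\end{remark*}

\subsection{Augmenting a nearly feasible flow}\label{sec:aug}

Let $\delta\ge1$ be an integer and let $K=4\delta$. Let $f$ be a clean $K$-feasible flow with overloaded set $X$. We build a network $N$ from $G$ by replacing the non-terminals as follows.
\begin{itemize}
\item A vertex $v\notin X$, with arcs $e_1,\dots,e_d$ in cyclic order, becomes a directed cycle $v_1v_2\cdots v_dv_1$, its \emph{ring}. Each ring arc has capacity $c(v)$, and $e_i$ is attached to $v_i$.
\item A vertex $x\in X$ becomes twins $\xin$ and $\xo$, joined by an arc $(\xin,\xo)$ of capacity $f^{in}(x)$. Arcs entering $x$ now enter $\xin$, and arcs leaving $x$ now leave $\xo$.
\end{itemize}

The flow $f$ extends to a flow in $N$. On $(\xin,\xo)$ we put $f^{in}(x)$. On the ring arc leaving $v_i$ we put $p_i-\min_l p_l$, where $p_i=\net_f(\{e_1,\dots,e_i\})$. Since $p_d=0$, this gives conservation on the ring, and each difference $p_i-p_l$ is the net inflow of an interval, hence at most $f^{in}(v)\le c(v)$. Every feasible flow of $G$ extends to $N$ in the same way, because $c(x)<f^{in}(x)$ for $x\in X$. Therefore the maximum flow value of $N_f$ is at least $\lambda^*-|f|$.

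Call a run $R$ at a vertex of $X$ \emph{heavy} if $f(R)\ge K+\delta$, and \emph{light} otherwise. Let $H$ be $N_f$ without the backward copies of the arcs in light runs. By Lemma~\ref{lem:trim}, the deleted capacity is at most $4k\cdot5\delta$, so
\begin{equation}\label{eq:H}
\text{the maximum flow value of $H$ is at least }\lambda^*-|f|-20k\delta .
\end{equation}
The network $H$ can be built in $O(n)$ time. It has the form required in Section~\ref{sec:apex}, with $z=k+2|X|\le3k$ apices.

\begin{lemma}\label{lem:aug}
Let $g$ be an acyclic flow of value $\delta$ in $H$ from one source to one sink, and let $f'$ be the restriction of $f+g$ to the arcs of $G$. Then $f'$ is a $K$-feasible flow of value $|f|+\delta$.
\end{lemma}
\begin{proof}
Since $f+g$ is a flow in $N$, its restriction is a flow in $G$ of value $|f|+\delta$. Let $Y$ be a union of $j$ intervals at a non-terminal. We may take the intervals to be disjoint.

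Suppose first that this vertex is some $v\notin X$. In any flow of $N$, the net inflow of an interval at $v$ is the difference between the flows on two ring arcs. This gives~\eqref{eq:inv} for $j=1$. Since $g$ changes the flow on each ring arc by at most $\delta$, for $j\ge2$ we have
\[
\net_{f'}(Y)\le\net_f(Y)+2j\delta\le c(v)+2j\delta\le c(v)+(j-1)K .
\]

Now suppose the vertex is some $x\in X$. Below, runs are always runs of $f$. The capacity of $(\xin,\xo)$ ensures $f'^{\,in}(x)\le f^{in}(x)$. No arc of a light run loses flow. The backward copies of the arcs of one run either all leave $\xin$ or all enter $\xo$, so together they carry at most $\delta$ units of $g$. Hence $f'(R)\ge K$ for each heavy run $R$.

Call an arc \emph{misplaced} for $Y$ if it enters $x$ and is not in $Y$, or if it leaves $x$ and is in $Y$. For any flow, the net inflow of $Y$ equals the total inflow of $x$ minus the flow on misplaced arcs. Call a run misplaced if all of its arcs are. Let $L$ be the union of the misplaced light runs, and let $q$ be the number of misplaced heavy runs. Then
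\[
\net_{f'}(Y)\le f^{in}(x)-f(L)-qK .
\]
Obtain $Y'$ from $Y$ by correcting every run outside $L$: add the span of each such in-run, and remove the span of each such out-run. By Observation~\ref{obs:int}, only the $q$ misplaced heavy runs can cost an extra interval, so $Y'$ is a union of $j+q$ intervals. The arcs of the support of $f$ that are misplaced for $Y'$ are exactly those of $L$. Since $f$ is $K$-feasible,
\[
f^{in}(x)-f(L)=\net_f(Y')\le c(x)+(j+q-1)K .
\]
The last two displays give $\net_{f'}(Y)\le c(x)+(j-1)K$.
\end{proof}

\subsection{The scaling algorithm}

Let $\delta_0=O(nC)$ be the least power of two that is at least the total arc capacity of $G$. In particular $\lambda^*\le\delta_0$. We call an iteration of the outer loop of Algorithm~\ref{alg:main} a \emph{phase}.

\begin{algorithm}[h]
\caption{Maximum flow with vertex capacities}\label{alg:main}
\begin{algorithmic}[1]
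\State $f\gets0$
\For{$\delta=\delta_0,\ \delta_0/2,\ \dots,\ 1$}
\Repeat
\State make $f$ clean (Lemma~\ref{lem:clean})
\State build $H$ (Section~\ref{sec:aug}) and search it for a flow $g$ of value $\delta$ (Lemma~\ref{lem:search})
\State \textbf{if} $g$ is found \textbf{then} replace $f$ by the restriction of $f+g$ to $G$
\Until{the search fails}
\State make $f$ feasible (Lemma~\ref{lem:trim})\label{line:trim}
\EndFor
\State split every non-terminal of $G$, and augment $f$ along residual paths until none is left\label{line:ff}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $G$ be a directed planar graph with $n$ vertices, $k$ sources and sinks, and integer arc and vertex capacities at most $C$. Algorithm~\ref{alg:main} computes a maximum feasible flow of $G$ deterministically in $O(k^3n\log n\min(k,\log^2n)\log(nC))$ time.
\end{theorem}
\begin{proof}
Each phase starts with a feasible flow. By Lemmas~\ref{lem:clean} and~\ref{lem:aug}, $f$ stays $4\delta$-feasible throughout the inner loop, and it is clean when the loop ends. At that point the search has failed, so Lemma~\ref{lem:search} with $z\le3k$, together with~\eqref{eq:H}, gives
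\[
\lambda^*-|f|\le(9k^2+6k)\delta+20k\delta .
\]
Line~\ref{line:trim} loses at most $4k\delta$ more. Since $k\ge2$, the phase ends with a feasible flow satisfying $\lambda^*-|f|\le24k^2\delta$.

Consequently every phase, including the first, starts with $|f|\ge\lambda^*-48k^2\delta$. By Lemmas~\ref{lem:clean} and~\ref{lem:trim}, every $4\delta$-feasible flow has value at most $\lambda^*+4k\delta$. Each successful search adds $\delta$ to the value, so the inner loop runs $O(k^2)$ times. One iteration takes $O(kn\log n\min(k,\log^2n))$ time, which also covers line~\ref{line:trim}. There are $O(\log(nC))$ phases, and their total time is as claimed.

After the last phase, $f$ is feasible and $\lambda^*-|f|\le24k^2$. Line~\ref{line:ff} is the Ford--Fulkerson algorithm on the network in which each non-terminal $v$ is an arc of capacity $c(v)$. It reaches a maximum feasible flow after at most $24k^2$ augmentations, each taking $O(n)$ time.
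\end{proof}

\end{document}
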